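\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}

\title{Stable direct images of vector bundles on algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $f:X\to Y$ be a finite cover of smooth complex projective curves, with $Y$ of genus $g\ge 1$. Beauville conjectured that the direct image of a general vector bundle on $X$ is stable if $g\ge 2$ and semistable if $g=1$. We prove that in every Hurwitz space, whatever the degree, the ramification and the monodromy group, the conjecture holds outside a countable union of subvarieties of codimension at least $g$. In particular it holds for every cover of a very general curve with fewer than $g$ branch points. For arbitrary $Y$, we prove it for every cover with primitive monodromy group which has one simple branch point in very general position.
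\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{2020 Mathematics Subject Classification: 14H60, 14H30.}}

\section*{Introduction}

Let $f:X\to Y$ be a cover of degree $n$ of smooth connected complex projective curves, and let $g\ge1$ be the genus of $Y$. A vector bundle $E$ is stable (resp.\ semistable) if $\mu(A)<\mu(E)$ (resp.\ $\mu(A)\le\mu(E)$) for all subbundles $0\ne A\ne E$, where $\mu=\deg/\rk$. Inverse images of semistable bundles are semistable. Ballico and Russo \cite{BR} used this for double covers of elliptic curves to construct exact sequences of semistable bundles. That was a step towards Lange's conjecture, which is proved in \cite{RT}.

Direct images are much less understood. For example $f_*\cO_X$ is unstable as soon as $f$ is ramified. Let us call $f$ \emph{good} if, for all $r\ge 1$ and $d\in\Z$, the direct image of a general vector bundle of rank $r$ and degree $d$ on $X$ is stable when $g\ge2$, and semistable when $g=1$. Beauville conjectured that every cover is good (\cite{B1}, \cite[Conjecture 6.5]{B2}). In \cite{B1} he treated \'etale covers, covers whose degree is small compared with the genus, and line bundles of small Euler characteristic. Coskun, Larson and Vogt \cite{CLV} proved that, for any $Y$, the general member of each component of the space of covers of $Y$ of given degree and genus is good; see also the survey \cite{CLV2}. For such a cover all the branch points are simple and all are in general position. In this paper we allow arbitrary ramification, and we allow some branch points to be in arbitrary position.

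By a \emph{Hurwitz space} we mean a smooth irreducible variety $H$ carrying a family of covers $f_t:X_t\to Y_t$, and $b$ distinct marked points of $Y_t$ outside which $f_t$ is unramified, such that the map $H\to\cM_{g,b}$ to the moduli stack of pointed curves is \'etale. Here $2g-2+b>0$. There is no restriction on the degree, on the ramification or on the monodromy group. By Riemann's existence theorem, countably many Hurwitz spaces contain all covers. We prove the following theorems.

\begin{thm}\label{t1}
Let $H$ be a Hurwitz space of covers of curves of genus $g\ge1$. The points $t\in H$ such that $f_t$ is not good lie in a countable union of closed subvarieties of codimension at least $g$.
\end{thm}

\begin{thm}\label{t2}
Let $(Y,y_1,\dots,y_m)$ be a very general $m$-pointed curve of genus $g\ge1$, with $m\ge0$ and $2g-2+m>0$. Then every cover of $Y$ which has at most $g-1$ branch points outside $\{y_1,\dots,y_m\}$ is good.
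\end{thm}

\begin{thm}\label{t3}
Let $Y$ be any curve of genus $g\ge1$ and $f:X\to Y$ a cover. Let $b_1,\dots,b_s$ be some of its branch points, and let $R_i$ be the part of the ramification divisor which lies over $b_i$. Assume:
\begin{itemize}
\item[(i)] $h^0(X,\cO_X(R_i))=1$ for $1\le i\le s$;
\item[(ii)] if $f$ factors as $X\to X''\to Y$ and $X''\to Y$ is unramified over $b_1,\dots,b_s$, then $X''\to Y$ is \'etale.
\end{itemize}
Then the cover obtained from $f$ by moving $b_1,\dots,b_s$ to very general nearby points, with $Y$ and the other branch points fixed, is good.
\end{thm}

Condition (i) holds if $b_i$ is a simple branch point, since $R_i$ is then a single point of an irrational curve. Condition (ii) holds if the $b_i$ are all the branch points. So over $\C$ Theorem \ref{t3} contains the theorem of \cite{CLV}. Condition (ii) also holds with $s=1$ if the monodromy group is primitive, for instance if it is the symmetric group or if $n$ is prime. In that case it is enough to move one simple branch point.

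We do not prove Beauville's conjecture for every cover. We show that if $f$ is not good, then the Jacobian of $Y$ is a quotient of the Prym variety of $f$, and we bound the locus where this happens. The method says nothing about the covers in that locus.

Our starting point is a device of Ballico and Russo \cite[Lemma 1.4 and Proposition 2.3]{BR}: the determinant of a subsheaf is constant along a rational parameter space, but it moves when one twists by a line bundle of degree zero. The integral in Lemma \ref{lq} is modelled on the Cauchy--Schwarz argument used for the Hodge bundle along Teichm\"uller geodesics (see \cite{F}, \cite{M}).

Section 1 contains the lemmata which hold for all covers, and the deduction of Theorem \ref{t2} from Theorem \ref{t1}. Theorem \ref{t1} is proved in section 2 and Theorem \ref{t3} in section 3.

\section{General remarks}

We write $J_C$ for the Jacobian of a curve $C$. We identify $H_1(J_C,\Z)$ with $H_1(C,\Z)$, and the holomorphic $1$-forms on $J_C$ with $H^0(C,K_C)$. The norm $\Nm_f:J_X\to J_Y$ induces $f_*$ on $H_1$, and $\Nm_f\circ f^*=n$. The homomorphism $f^*:J_Y\to J_X$ induces on $1$-forms the trace $\Tr_f:H^0(K_X)\to H^0(K_Y)$. The symbol $\tr$ is reserved for the trace of an endomorphism.

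\begin{remark}\label{rpar}
The stack of vector bundles of rank $r$ and degree $d$ on $X$ is smooth and irreducible, and `general' refers to a dense open substack. Since $f_*(V\otimes f^*M)=f_*V\otimes M$, we may assume $d>r(2g(X)-1)$. Then each semistable $V$ is globally generated, and so there is an exact sequence
\[
0\to\cO_X^{\,r-1}\to V\to\det V\to0 .
\]
Let $S$ be the total space of the vector bundle on $\Pic^d(X)$ with fibre $H^1(X,\Lambda^{-1})^{r-1}$ at $\Lambda$. It carries a family containing all these extensions (see \cite{L}). As $g(X)\ge1$, semistable bundles exist and are dense. Thus $S$ dominates the stack, and a general bundle occurs in any given dense open subset of $S$.
\end{remark}

\begin{remark}\label{ret}
Let $\pi:Y'\to Y$ be the \'etale cover defined by the subgroup $f_*\pi_1(X)$ of $\pi_1(Y)$. Then $f=\pi\circ f'$, where $f':X\to Y'$ is surjective on fundamental groups. Every intermediate cover of $f$ which is \'etale over $Y$ is an intermediate cover of $\pi$. We keep this notation throughout, and set $n'=\deg f'$.

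A bundle is polystable if it is a direct sum of stable bundles of the same slope. If $E'$ is polystable on $Y'$, then $\pi_*E'$ is polystable. Indeed, by the theorem of Narasimhan and Seshadri \cite{NS} a bundle is polystable if and only if it has a unitary connection with constant central curvature. If we use on $Y'$ the area form pulled back from $Y$, such a connection on $E'$ induces one on $\pi_*E'$.
\end{remark}

\begin{remark}\label{rsoc}
For a bundle $E\ne0$, let $\soc(E)$ be the sum of the stable subbundles of $E$ of maximal slope (see \cite[\S1.5]{HL}). It is a non-zero polystable subbundle, and $\soc(E\otimes M)=\soc(E)\otimes M$ for every line bundle $M$.

In a family of bundles over an irreducible variety, the socles form a subbundle over a dense open subset of the base. Indeed, the socle of the geometric generic fibre is Galois invariant, so it descends and spreads out to a subbundle. The condition that a fibre of this subbundle be the socle is constructible.
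\end{remark}

\begin{proof}[Proof of Theorem \ref{t2} assuming Theorem \ref{t1}]
Fix $c$ with $0\le c\le g-1$ and a Hurwitz space $H$ with $b=m+c$. The subvarieties of $H$ given by Theorem \ref{t1} have dimension at most
\[
(3g-3+m+c)-g<3g-3+m .
\]
Hence none of them dominates $\cM_{g,m}$ under the map which forgets the cover and the last $c$ points. Only countably many $H$ are needed, so a very general point of $\cM_{g,m}$ avoids all these images.
\end{proof}

The next lemma is the only place where $g\ge2$ is used.

\begin{lemma}\label{lind}
Assume $g\ge2$. If $V$ is a general bundle of rank $r$ and degree $d$ on $X$, then $f_*V$ is indecomposable.
\end{lemma}

\begin{proof}
Take $V$ such that the dimension of $\End(f_*V)$ is minimal, and set $E=f_*V$. This dimension is constant near $V$ in a versal deformation of $V$, whose base is smooth. By Grauert's base change theorem, every endomorphism of $E$ extends to the direct image of every first order deformation of $V$. Let $p\in\End(E)$ satisfy $p^2=p$. We must show that $p=0$ or $p=1$.

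Let $Y^\circ$ be the set of the points $y\in Y$ which are not branch points and satisfy $h^0(\cO_Y(2y))=1$. Since $g\ge 2$, its complement is finite. Fix $y\in Y^\circ$, a local coordinate $z$ centred at $y$, and a trivialization of $V$ near $f^{-1}(y)$. This trivializes $E$ near $y$, and $E_y=\bigoplus_{f(x)=y}V_x$. Set $P=p(y)$.

Fix $x\in f^{-1}(y)$ and $A\in\End(V_x)\subset\End(E_y)$. Regluing $V$ at $x$ by $1+\varepsilon A/z$, with $\varepsilon^2=0$, gives a first order deformation of $V$. Its direct image is $E$ reglued at $y$ by the same matrix. An extension of $p$ to it is given by $p+\varepsilon p_A$ on $Y\setminus\{y\}$ and by $p+\varepsilon p'_A$ near $y$, where
\[
(p+\varepsilon p_A)(1+\varepsilon A/z)=(1+\varepsilon A/z)(p+\varepsilon p'_A).
\]
Thus $p_A=p'_A+[A,p]/z$. In other words $p_A$ is a global section of $\mathcal{E}nd(E)(y)$ with polar part $[A,P]/z$.

For $A,A'\in\End(V_x)$ the function $\tr(p_Ap_{A'})$ lies in $H^0(\cO_Y(2y))$, so it is constant. Its coefficient of $z^{-2}$ therefore vanishes. Let $P_x\in\End(V_x)$ be the diagonal block of $P$ at $x$. Using $P^2=P$ we get
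\[
0=\tr\bigl([A,P][A',P]\bigr)=\tr\bigl(A\,(2P_xA'P_x-P_xA'-A'P_x)\bigr).
\]
Hence $2P_xA'P_x=P_xA'+A'P_x$ for all $A'\in\End(V_x)$. Taking $A'=1$ gives $P_x^2=P_x$. Multiplying on the right by $1-P_x$ then gives $P_xA'(1-P_x)=0$ for all $A'$. So $P_x=0$ or $P_x=1$.

The function $x\mapsto\tr P_x$ is continuous on the connected set $f^{-1}(Y^\circ)$, so it is identically $0$ or identically $r$. Consequently $\rk p=\sum_{f(x)=y}\tr P_x$ is $0$ or $nr$.
\end{proof}

\begin{prop}\label{pdet}
If $f$ is not good, there is a surjective homomorphism $u':J_X\to J_{Y'}$ such that $u'\circ f'^*=0$. In particular $u=\Nm_\pi\circ u':J_X\to J_Y$ is surjective and $u\circ f^*=0$.
\end{prop}

\begin{proof}
Fix a rank $r$ and a degree $d$ for which the defining property of a good cover fails, and let $S$ be as in Remark \ref{rpar}. By Remark \ref{rsoc}, the bundles $\soc(f'_*V)$ form a family of some rank $k>0$ over a dense open subset of $S$.

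We have $k<n'r$. Otherwise $f'_*V$ would be polystable for general $V$. Then $f_*V$ would be polystable by Remark \ref{ret}, and stable for $g\ge2$ by Lemma \ref{lind}, contrary to the choice of $r$ and $d$.

The rule $V\mapsto\det\soc(f'_*V)$ defines a rational map from the smooth variety $S$ to a component of $\Pic(Y')$. Such a map is a morphism, and it is constant on the fibres of $S\to\Pic^d(X)$, which are affine spaces. So there is a morphism $\Phi:\Pic^d(X)\to\Pic(Y')$ such that
\begin{equation}\label{edet}
\det\soc(f'_*V)=\Phi(\det V)
\end{equation}
for general $V$. There is also a homomorphism $\varphi:J_X\to J_{Y'}$ such that $\Phi(\Lambda\otimes N)=\Phi(\Lambda)\otimes\varphi(N)$ for all $N\in J_X$.

Fix a general $V$. For $M$ in a neighbourhood of the origin of $J_{Y'}$, equation (\ref{edet}) also holds for $V\otimes f'^*M$. This twist multiplies the left hand side by $M^k$ and the right hand side by $\varphi(f'^*M)^r$. Hence $r\,\varphi\circ f'^*=k$ in $\End(J_{Y'})$. Set
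\[
u'=n'r\,\varphi-k\,\Nm_{f'} .
\]
Then $u'\circ f'^*=n'k-kn'=0$.

Let $\rho:J_{Y'}\to A$ be the quotient by the image of $u'$, so that $k\,\rho\circ\Nm_{f'}=n'r\,\rho\circ\varphi$. The map $\Nm_{f'}$ is surjective on $H_1(-,\Z)$ by Remark \ref{ret}. So is $\rho$, because its kernel is connected. Therefore
\[
k\,H_1(A,\Z)\subset n'r\,H_1(A,\Z).
\]
Since $0<k<n'r$, this forces $A=0$. Thus $u'$ is surjective. The last assertion follows because $\Nm_\pi$ is surjective and $f^*=f'^*\circ\pi^*$.
\end{proof}

\section{Hurwitz spaces; proof of Theorem \ref{t1}}

In this section $f:X\to Y$ is the member at a point $t$ of a Hurwitz space $H$, and $B\subset Y$ is the reduced divisor of the marked points. For the deformation theory of curves and of their periods, see \cite[Chapter XI]{ACG}.

\begin{remark}\label{rks}
Since $H\to\cM_{g,b}$ is \'etale, we have $T_tH=H^1(Y,T_Y(-B))$. By Serre duality its dual is
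\[
Q=H^0(Y,K_Y^2(B)).
\]
Let $\kappa_Y(\xi)$ and $\kappa_X(\xi)$ be the Kodaira--Spencer classes of $Y$ and $X$ in a direction $\xi\in T_tH$. The first is the image of $\xi$ in $H^1(T_Y)$. Local vector fields on $Y$ which vanish on $B$ lift to holomorphic vector fields on $X$, and the second is represented by the lift of a cocycle for $\xi$. Hence the transpose of $\kappa_Y$ is the inclusion $H^0(K_Y^2)\subset Q$, and the transpose of $\kappa_X$ is the trace $\Tr_f:H^0(K_X^2)\to Q$.
\end{remark}

\begin{remark}\label{rper}
Consider any family of curves, with Gauss--Manin connection $\nabla$ and Kodaira--Spencer map $\kappa$ at a member $C$. Let $\alpha$ be a local holomorphic family of holomorphic $1$-forms and $\beta\in H^0(K_C)$. The formula for the differential of the period map reads
\[
\int_C\nabla_\xi\alpha\wedge\beta=c\,\langle\kappa(\xi),\alpha\beta\rangle ,
\]
where $c\ne0$ is an absolute constant.
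\end{remark}

Let $u:J_X\to J_Y$ be a homomorphism. It induces a morphism of Hodge structures $u^*:H^1(Y,\C)\to H^1(X,\C)$, which commutes with complex conjugation. Define its adjoint $u_*$ by
\begin{equation}\label{eadj}
\int_Xu^*a\wedge a'=\int_Ya\wedge u_*a' .
\end{equation}
Then $u_*$ also sends holomorphic forms to holomorphic forms. So we may define a homogeneous quadratic map
\[
q:H^0(K_Y)\to Q,\qquad q(\eta)=\Tr_f\bigl((u^*\eta)^2\bigr)-\eta\cdot u_*u^*\eta .
\]
Theorem \ref{t1} rests on the following lemma.

\begin{lemma}\label{lq}
Assume that $u$ is surjective and that $u\circ f^*=0$. Then $q(\eta)\neq0$ for every $\eta\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\eta\ne0$ and $q(\eta)=0$, and set $\omega=u^*\eta$. The assumptions on $u$ give $\omega\ne0$ and $\Tr_f\omega=0$. Write $\omega=h\,f^*\eta$, where $h$ is a meromorphic function on $X$. Then $q(\eta)=0$ means that $u_*\omega=\Tr_f(h^2)\,\eta$. Applying (\ref{eadj}) with $a=\bar\eta$ and $a'=\omega$, we get
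\[
\int_X|h|^2f^*(\bar\eta\wedge\eta)=\int_X\bar\omega\wedge\omega
=\int_Y\Tr_f(h^2)\,\bar\eta\wedge\eta=\int_Xh^2f^*(\bar\eta\wedge\eta).
\]
All these integrals converge absolutely, because $\omega$ is holomorphic. The form $f^*(\bar\eta\wedge\eta)$ is a constant multiple of a positive measure $\nu$ of full support. Taking real parts we find
\[
0=\int_X\bigl(|h|^2-\operatorname{Re}(h^2)\bigr)\,d\nu=2\int_X(\operatorname{Im}h)^2\,d\nu .
\]
So the meromorphic function $h$ is real valued, and hence constant. Then $0=\Tr_f\omega=nh\eta$, which gives $h=0$. This contradicts $\omega\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The pairs $(t,u)$, with $t\in H$ and $u:J_{X_t}\to J_{Y_t}$ a homomorphism, form the Hom scheme of two abelian schemes over $H$. It is a countable disjoint union of schemes which are finite and unramified over $H$. The conditions that $u$ be surjective and that $u\circ f_t^*=0$ depend only on the map induced on $H_1$, so they are open and closed. Let $Z$ be an irreducible component, with its reduced structure, on which they hold. By Proposition \ref{pdet}, every $t$ such that $f_t$ is not good lies in the image of such a $Z$. It is therefore enough to prove that $\dim Z\le\dim H-g$.

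Let $(t,u)$ be a smooth point of $Z$. View the tangent space of $Z$ at this point as a subspace $T\subset T_tH$, and let $N\subset Q$ be its annihilator. Then $\dim N=\dim H-\dim Z$.

We claim that $q$ takes its values in $N$. Take $\eta\in H^0(K_Y)$, extend it to a local holomorphic family of holomorphic forms over $Z$, and set $\omega=u^*\eta$. Along $Z$ the map $u^*$ is a morphism of local systems, so $\nabla_\xi\omega=u^*\nabla_\xi\eta$ for $\xi\in T$. By Remarks \ref{rks} and \ref{rper} and by (\ref{eadj}),
\[
c\,\langle\xi,\Tr_f(\omega^2)\rangle=\int_X\nabla_\xi\omega\wedge\omega
=\int_Y\nabla_\xi\eta\wedge u_*\omega=c\,\langle\xi,\eta\cdot u_*\omega\rangle .
\]
Thus $\langle\xi,q(\eta)\rangle=0$, as claimed.

In a basis of $N$, the map $q$ is given by $\dim N$ quadratic forms on $H^0(K_Y)\cong\C^g$. By Lemma \ref{lq} their only common zero is the origin. Hence $\dim N\ge g$.
\end{proof}

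\begin{remark}
Theorem \ref{t1} also applies to special base curves. Let $g\ge2$, and let $W\subset\cM_g$ be irreducible of codimension less than $g$. In any Hurwitz space, no component of the inverse image of $W$ is contained in one of the exceptional subvarieties. So if $Y$ is very general in $W$ and $B\subset Y$ is a very general finite set, then all covers of $Y$ unramified outside $B$ are good. This includes the hyperelliptic curves, which have codimension $g-2$, and the bielliptic curves considered in \cite{BR}, which have codimension $g-1$.
\end{remark}

\section{Proof of Theorem \ref{t3}}

Choose coordinate discs $D_i$ around the points $b_i$, whose closures are disjoint and contain no other branch point. Let $\Delta\subset D_1\times\dots\times D_s$ be a small polydisc centred at $(b_1,\dots,b_s)$. For $t=(t_1,\dots,t_s)\in\Delta$, let $f_t:X_t\to Y$ be the cover obtained by moving each $b_i$ to $t_i$.

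The curves $X_t$ are the fibres of a proper holomorphic submersion $\cX\to\Delta$, and the $f_t$ define a finite map $\cX\to Y\times\Delta$. Over $U=Y\setminus\bigcup\overline{D}_i$ the family is the product $f^{-1}(U)\times\Delta$. Near a ramification point of index $e$ over $t_i$, the manifold $\cX$ has coordinates $(\zeta,t)$ in which the map to $D_i$ is $z=t_i+\zeta^e$. The \'etale cover $Y'$ of Remark \ref{ret} is the same for all $t$. Let $R_i(t)$ be the ramification divisor of $f_t$ over $t_i$. By (i) and semicontinuity, we may shrink $\Delta$ so that
\begin{equation}\label{eh0}
h^0\bigl(X_t,\cO(R_i(t))\bigr)=1\qquad\text{for all $t\in\Delta$ and all $i$.}
\end{equation}
Since $\Delta$ is contractible, we identify the cohomology of each $X_t$ with that of $X$. The theorem will follow from Proposition \ref{pdet} and the next lemma.

\begin{lemma}\label{lfix}
Let $\omega\in H^0(K_X)$ be a form whose class is of type $(1,0)$ on $X_t$ for all $t\in\Delta$. Then $\omega$ is the pull-back of a form on $Y'$.
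\end{lemma}

\begin{proof}
Let $\omega_t$ be the holomorphic form on $X_t$ in the class of $\omega$. It depends holomorphically on $t$, and its periods are constant. Fix $x_0\in f^{-1}(U)$. Then
\[
w(x,t)=\int_{x_0}^x\omega_t
\]
is a multivalued holomorphic function on $\cX$, and its branches differ by constants.

Let $\partial_i$ be the meromorphic vector field on $\cX$ which lifts the field $\partial/\partial t_i$ of $Y\times\Delta$. It is holomorphic away from the ramification points over $t_i$. At those points it is
\[
\partial_i=\frac{\partial}{\partial t_i}-\frac{1}{e\,\zeta^{e-1}}\frac{\partial}{\partial\zeta}.
\]
Hence $\partial_iw$ is a single valued meromorphic function on $\cX$, and its restriction to $X_t$ is a section of $\cO(R_i(t))$. By (\ref{eh0}) this restriction is constant. It vanishes at $x_0$, so $\partial_iw=0$. This holds for all $i$, and therefore the restriction of $\omega_t$ to $f^{-1}(U)$ does not depend on $t$.

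Choose a non-zero $\eta_0\in H^0(K_Y)$ and set $h_t=\omega_t/f_t^*\eta_0\in\C(X_t)$. The coefficients of the characteristic polynomial of $h_t$ over $\C(Y)$ are independent of $t$ on $U$, and hence on $Y$. So the minimal polynomial of $h_t$ is independent of $t$ too. It defines a cover $X''\to Y$, with function field $\C(Y)(h_t)$, through which every $f_t$ factors.

If $t_i\ne b_i$, then $f_t$ is unramified over $b_i$. Thus $X''\to Y$ is unramified over $b_1,\dots,b_s$, and by (ii) it is \'etale. By Remark \ref{ret} the function $\omega/f^*\eta_0$ lies in $\C(Y')$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Consider the countably many injective homomorphisms
\[
v:H^1(Y',\Z)\to H^1(X,\Z)
\]
whose composition with the transfer $H^1(X,\Z)\to H^1(Y',\Z)$ is zero. For each of them, let $\Delta_v$ be the set of $t\in\Delta$ such that $v$ maps $H^{1,0}(Y')$ into $H^{1,0}(X_t)$. It is a closed analytic subset of $\Delta$. If $f_t$ is not good, then $t\in\Delta_v$ for $v=u'^*$, where $u'$ is given by Proposition \ref{pdet}. So it suffices to show that $\Delta_v\ne\Delta$ for every $v$.

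Suppose that $\Delta_v=\Delta$. Take a non-zero $\eta\in H^0(K_{Y'})$ and set $\omega=v(\eta)\in H^0(K_X)$. By Lemma \ref{lfix} we have $\omega=f'^*\theta$ for some form $\theta$ on $Y'$. The condition on the transfer gives $n'\theta=\Tr_{f'}\omega=0$. Hence $\omega=0$, which contradicts the injectivity of $v$.
\end{proof}

\end{document}
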